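\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[total={150mm,225mm}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{SA}{Standing Assumption}

\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cg}{\mathrm{Cg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Perfect varieties and perfect semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bass's characterization of perfect rings is extended to every variety of algebras that has a Taylor term, and Katsov's conjecture that every perfect semiring is a ring is confirmed.
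\end{abstract}
\end{frontmatter}

\section{Introduction}

A projective cover of a module $M$ is a surjection $P\lra M$ such that $P$ is projective and no proper submodule of $P$ maps onto $M$. Projective covers need not exist, and a ring is called left perfect if all of its left modules have them. Let $R$ be a ring with Jacobson radical $J$. By Theorem P of Bass \cite{Bass} (see also \cite[\S 28]{AF}), these three conditions are equivalent:
\begin{itemize}\setlength{\itemsep}{-2pt}
\item $R$ is left perfect.
\item Every flat left $R$-module is projective.
\item $R/J$ is semisimple, and $JM\neq M$ for every non-zero left $R$-module $M$.
\end{itemize}

Flat modules are the directed colimits of finitely generated free modules \cite{Lazard}, so the first two conditions make sense in any variety of algebras. The third one is a structure theorem. Finding its counterpart is the main difficulty in the non-additive setting, where there is neither a ring nor a radical to start from.

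For sets with an action of a monoid, the problem was solved by Isbell \cite{Isbell} and Fountain \cite{Fountain}. For general varieties, Rosick\'y \cite{Rosicky} obtained covers from closure under directed colimits, and Borceux and Rosick\'y \cite{BR04,BR07} studied flat algebras and perfect varieties.

For semimodules, Katsov \cite{Katsov1} proved the analogue of Lazard's theorem. In \cite{Katsov2} he considered the semirings over which all flat semimodules are projective, conjectured that they are just the perfect rings, and proved this for commutative additively regular semirings. Further special cases are treated in \cite{KN}.

The purpose of this paper is to prove the conjecture, and to find the counterpart of the third condition for all \emph{Taylor varieties}. These are the varieties satisfying some non-trivial idempotent Mal'tsev condition \cite{Taylor}. They include all congruence modular varieties and all varieties with a semilattice term. We show that a Taylor variety $\CV$ is perfect if and only if it has the following properties:
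\begin{enumerate}
\item[(P1)] $\CV$ is congruence permutable.
\item[(P2)] The ring associated with the abelian algebras of $\CV$ is left perfect.
\item[(P3)] For each $A\in\CV$, no proper subalgebra of $A$ maps onto the largest abelian quotient of $A$.
\end{enumerate}
We do not give a structure theorem for varieties without a Taylor term. However, perfectness is inherited by subvarieties, so the theorem restricts these varieties as well. This is how it applies to semimodules.

The paper is organized in the following way.

Section 2 fixes terminology and states the facts from commutator theory that we use.

Section 3 checks that, in any variety, projective covers exist if and only if flat algebras are projective. The arguments there are adaptations of known ones.

Section 4 shows that every perfect Taylor variety is congruence permutable. Katsov's conjecture is deduced from this.

Section 5 proves the characterization by (P1)--(P3). Among the consequences are: (i) A finite algebra with a Taylor term generates a perfect variety if and only if it is a nilpotent Mal'tsev algebra. (ii) A variety of groups is perfect if and only if it is nilpotent and of finite exponent.

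\section{Preliminaries}

\begin{SA}
Varieties are one-sorted and finitary, with an arbitrary set of operation symbols. The empty algebra is admitted when there are no constants. Rings and semirings have a unit, and modules and semimodules are left ones.
\end{SA}

Let $\CV$ be a variety. We write $F(X)$ for its free algebra on $X$, and $\Cg(a,b)$ for the congruence generated by a pair $(a,b)$. An algebra is \emph{projective} if it is a retract of a free one; equivalently, homomorphisms out of it lift along surjections. An algebra $A$ is \emph{flat} if every homomorphism from a finitely presented algebra to $A$ factors through a finitely generated free algebra; equivalently, $A$ is a directed colimit of finitely generated free algebras \cite{BR04}. Projective algebras are flat, and so are directed colimits of flat algebras. For semimodules, this notion agrees with flatness defined by the tensor product \cite{Katsov1}.

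\begin{defn}
A congruence $\alpha$ on $A$ is \emph{small} if no proper subalgebra of $A$ meets every $\alpha$-class. A \emph{projective cover} of $A$ is a surjection $p:P\lra A$ such that $P$ is projective and $\ker p$ is small. A variety is \emph{perfect} if each of its algebras has a projective cover.
\end{defn}

A congruence contained in a small one is small. If $\alpha\subseteq\beta$, with $\alpha$ small on $A$ and $\beta/\alpha$ small on $A/\alpha$, then $\beta$ is small on $A$.

\begin{lem}\label{rigid}
If $p:P\lra A$ is a projective cover, then every endomorphism $e$ of $P$ with $pe=p$ is an automorphism.
\end{lem}

\begin{proof}
The subalgebra $e(P)$ maps onto $A$, so $e$ is surjective and has a section $s$. Since $ps=pes=p$, the map $s$ is surjective too.
\end{proof}

For a subvariety $\CW$ of $\CV$, let $\theta_\CW(A)$ be the least congruence on $A$ whose quotient lies in $\CW$. Every homomorphism $A\lra B$ maps $\theta_\CW(A)$ into $\theta_\CW(B)$, and
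\[\theta_\CW(A/\alpha)=(\theta_\CW(A)\vee\alpha)/\alpha.\]
The functor $A\mapsto A/\theta_\CW(A)$ from $\CV$ to $\CW$ is a left adjoint, so it preserves colimits.

A term $t$ is \emph{idempotent} if $t(x,\dots,x)=x$ holds in $\CV$. An idempotent $n$-ary term $t$ is a \emph{Taylor term} if for each $i\leq n$ the variety satisfies an identity
\[t(u_1,\dots,u_n)=t(v_1,\dots,v_n)\]
in which all $u_j,v_j$ belong to $\{x,y\}$, $u_i=x$ and $v_i=y$. No projection on a two-element set satisfies these identities. A \emph{Taylor variety} is a variety with a Taylor term. A \emph{Mal'tsev term} is a term $m$ with $m(x,y,y)=x=m(y,y,x)$. A variety has one if and only if it is congruence permutable, and in this case every reflexive compatible binary relation is a congruence.

An algebra is \emph{abelian} if
\[t(a,\mathbf c)=t(a,\mathbf d)\implies t(b,\mathbf c)=t(b,\mathbf d)\]
for all terms $t$, elements $a,b$ and tuples $\mathbf c,\mathbf d$.

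\begin{prop}\label{affine}{\rm(\cite[Chapters 5 and 9]{FM})}
Let $\CV$ have a Mal'tsev term $m$. The abelian algebras of $\CV$ form a subvariety $\CA$. The idempotent binary terms $r(x,z)$, taken modulo the identities of $\CA$, form a ring $R=R(\CV)$ with
\[r+s=m(r,z,s),\qquad rs=r(s(x,z),z).\]
Each $n$-ary term $t$ has coefficients $t_1,\dots,t_n\in R$ such that the following hold.
\begin{enumerate}
\item[(1)] For $A\in\CA$ and $o\in A$, the operations $a+b=m(a,o,b)$ and $ra=r(a,o)$ make $A$ an $R$-module $A_o$, in which
\[t(a_1,\dots,a_n)=\sum_i t_ia_i+t(o,\dots,o).\]
Every homomorphism $h:A\lra B$ in $\CA$ is a linear map $A_o\lra B_{h(o)}$.
\item[(2)] Every $R$-module $M$, with the operations $t(a_1,\dots,a_n)=\sum_i t_ia_i$, is an algebra $M^\flat$ in $\CA$. The assignment $M\mapsto(M^\flat,0)$ identifies the category of $R$-modules with the category of pairs $(A,o)$ such that $A\in\CA$ and $\{o\}$ is a subalgebra.
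\end{enumerate}
\end{prop}

We write $\gamma(A)$ for $\theta_\CA(A)$. In the notation of commutator theory, $\gamma(A)=[1,1]$.

\section{Flat algebras and projective covers}

The implication $(2)\Rightarrow(1)$ below is due to Rosick\'y \cite{Rosicky}, and the method goes back to Enochs \cite{Enochs}. A proof of both implications is given for the convenience of the reader.

\begin{thm}\label{covers}
For a variety $\CV$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\CV$ is perfect.
\item[(2)] Every flat algebra in $\CV$ is projective.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ Let $p:P\lra A$ be a projective cover of a flat algebra, and let $p(a)=p(b)$. View $P$ as a subalgebra of some $F(X)$, with a retraction $r:F(X)\lra P$. Take a finite $X_0\subseteq X$ with $a,b\in F(X_0)$.

The restriction of $pr$ to $F(X_0)$ factors through $F(X_0)/\Cg(a,b)$. The induced map to $A$ factors through a free algebra, so it lifts along $p$. This gives a homomorphism $F(X_0)\lra P$ that identifies $a$ and $b$. Extend it to $k:F(X)\lra P$ by letting $k$ agree with $r$ on $X\setminus X_0$. Then $pk=pr$, so $k|_P$ is an automorphism by Lemma \ref{rigid}. Hence $a=b$, and $A\cong P$.

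$(2)\Rightarrow(1)$ Fix $A$. Consider the category whose objects are the projective algebras equipped with a surjection onto $A$, and whose morphisms are the homomorphisms over $A$. There is a morphism from any object to any other. By (2), the colimit of a non-empty chain of objects is an object.

\textbf{Step 1}. There is an object all of whose outgoing morphisms are injective.

Given an object $P$, construct a chain $P=P_0\lra P_1\lra\cdots$, taking colimits at limit ordinals. For as long as possible, choose $P_\alpha\lra P_{\alpha+1}$ so that the kernel of the map from $P$ strictly increases. The process stops at a morphism $P\lra P'$ such that every morphism out of $P'$ is injective on the image of $P$. The colimit of $P\lra P'\lra P''\lra\cdots$ has the required property.

\textbf{Step 2}. An object $P$ as in Step 1 is a projective cover of $A$.

Otherwise a proper subalgebra of $P$ maps onto $A$, and projectivity gives a morphism $e:P\lra P$ that is not surjective. Take an infinite cardinal $\kappa>|P|$ and construct a chain $(P_\alpha)_{\alpha\leq\kappa}$ as follows. Put $P_0=P$ and take colimits at limit ordinals. Put $P_{\alpha+1}=P$, and let $P_\alpha\lra P_{\alpha+1}$ be any morphism $P_\alpha\lra P$ followed by $e$.

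Choose a morphism $P_\kappa\lra P$. Each composite $P_{\alpha+1}\lra P$ is injective, and no map $P_{\alpha+1}\lra P_{\alpha+2}$ is surjective. So the images of the $P_{\alpha+1}$ form a strictly increasing chain of $\kappa$ subsets of $P$, which is impossible.
\end{proof}

\begin{prop}\label{sub}
Every subvariety $\CW$ of a perfect variety $\CV$ is perfect.
\end{prop}

\begin{proof}
If $A\in\CW$ and $P\lra A$ is a projective cover in $\CV$, then $P/\theta_\CW(P)$ is projective in $\CW$, and none of its proper subalgebras maps onto $A$.
\end{proof}

\section{Permutability}

This section concerns condition (P1).

\begin{thm}\label{maltsev}
Every perfect Taylor variety has a Mal'tsev term.
\end{thm}

We begin with a lemma that turns perfectness into identities. The flat algebra in its proof is a branching version of the direct limit used by Bass \cite{Bass}.

\begin{lem}\label{tree}
Let $\CV$ be a perfect variety and $t$ an idempotent $n$-ary term. Then there are an idempotent term $T$, of some arity $k$, and idempotent $(n+1)$-ary terms $s_{ji}$ $(j\leq k,\ i\leq n)$ such that, for $\mathbf x=(x_1,\dots,x_n)$, the variety satisfies
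\begin{gather}
s_{ji}(\mathbf x,t(\mathbf x))=x_i,\label{id1}\\
T\Big(\big(t(s_{j1}(\mathbf x,z),\dots,s_{jn}(\mathbf x,z))\big)_{j\leq k}\Big)=z.\label{id2}
\end{gather}
\end{lem}

\begin{proof}
Let $W$ be the set of finite words over $\{1,\dots,n\}$. Let $L$ be the algebra with generators $c_w$ $(w\in W)$ and relations
\[c_w=t(c_{w1},\dots,c_{wn}).\]
It is the colimit of the sequence of free algebras on the sets $\{c_w\mid |w|=l\}$, so it is flat, hence projective. Let $G$ be free on $\{y_w\mid w\in W\}$. The surjection $\pi:G\lra L$, $y_w\mapsto c_w$, has a section $\sigma$.

Choose $N$ such that $\sigma(c_\emptyset)$ is the value of a term $u$ on the $y_w$ with $|w|\leq N$. Then $u\big((c_w)_{|w|\leq N}\big)=c_\emptyset$. Since $t$ is idempotent, there is a homomorphism $L\lra F(z)$ sending every $c_w$ to $z$. Applying it, we see that $u$ is idempotent.

Let $q:F(\mathbf x,z)\lra F(\mathbf x)$ fix $\mathbf x$ and send $z$ to $t(\mathbf x)$. Define $g:G\lra F(\mathbf x,z)$ by
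\[g(y_w)=\begin{cases} z, & |w|\leq N,\\ x_i, & |w|>N\text{ and the $(N+1)$-th letter of $w$ is $i$}.\end{cases}\]
The elements $qg(y_w)$ satisfy the defining relations of $L$, so $qg=f\pi$ for some $f:L\lra F(\mathbf x)$. Put $h=g\sigma$. Then
\[qh=f,\qquad h(c_\emptyset)=u(z,\dots,z)=z.\]

Use the words $w$ of length $N$ as the indices $j$, and let $s_{wi}=h(c_{wi})$. The equality $q(s_{wi})=f(c_{wi})=x_i$ is \eqref{id1}, and it implies that $s_{wi}$ is idempotent. Iterating $t$ gives an idempotent term $T$ with $c_\emptyset=T\big((c_w)_{|w|=N}\big)$. Substituting $t(c_{w1},\dots,c_{wn})$ for $c_w$ and applying $h$ gives \eqref{id2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maltsev}]
Suppose that $\CV$ is a perfect Taylor variety with no Mal'tsev term. In this proof, an \emph{operation} means an idempotent term operation. Let $E$ be the closure of $\{a,b\}$ under all operations in the free algebra $F(a,b)$.

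Call $U\subseteq E$ \emph{rectangular} if, for every $n$-ary operation $t$, the set $t^{-1}(U)\subseteq E^n$ is a cartesian product. This means that $t(\mathbf v)\in U$ whenever
\begin{equation}\label{mix}
\text{for each $i$ there is $\mathbf u^i\in E^n$ with $t(\mathbf u^i)\in U$ and $u^i_i=v_i$.}
\end{equation}
The union of a chain of rectangular sets is rectangular. Taking $\mathbf u^i=(v_i,\dots,v_i)$ shows that a rectangular set is closed under all operations.

\textbf{Step 1}. Some rectangular set contains $b$ but not $a$.

Let $H\subseteq E^2$ be the closure of $\{(a,b),(b,b),(b,a)\}$ under all operations. Then $E\times\{b\}\subseteq H$. Moreover $(a,a)\notin H$, because there is no Mal'tsev term. So the set
\[U=\{u\in E\mid (u,a)\in H\}\]
contains $b$ but not $a$.

Suppose that $t$ and $\mathbf v$ satisfy \eqref{mix}, and take $T$ and $s_{ji}$ from Lemma \ref{tree}. The pairs
\[(u^i_1,b),\ \dots,\ (u^i_n,b),\ (t(\mathbf u^i),a)\]
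belong to $H$. Applying $s_{ji}$ to them and using \eqref{id1}, we obtain
\[\big(v_i,\ s_{ji}(b,\dots,b,a)\big)\in H\quad\text{for all $i,j$}.\]
Now apply $t$ over the index $i$, and then $T$ over the index $j$. By the idempotence of $T$ and \eqref{id2}, the result is $(t(\mathbf v),a)$. Hence $t(\mathbf v)\in U$.

\textbf{Step 2}. By Zorn's lemma, let $U$ now be maximal among the rectangular sets that contain $b$ but not $a$. Then each $n$-ary operation $t$ has a non-empty set $D(t)$ of coordinates such that
\begin{equation}\label{prime}
t(u_1,\dots,u_n)\in U\iff u_i\in U\text{ for all }i\in D(t).
\end{equation}

To see this, write $t^{-1}(U)=U_1\times\dots\times U_n$. Idempotence gives $U\subseteq U_i$, and since $b\in U$,
\[U_i=\{u\in E\mid t(b,\dots,b,u,b,\dots,b)\in U\},\]
with $u$ in the $i$-th place. For an operation $r$, let $t'$ be the operation obtained by substituting $r$, in new variables, into the $i$-th place of $t$. Then $r^{-1}(U_i)$ is a slice of the cartesian product $t'^{-1}(U)$. Thus $U_i$ is rectangular.

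If $a\notin U_i$, then $U_i=U$ by maximality. If $a\in U_i$, then $U_i=E$, since $U_i$ contains $a,b$ and is closed under all operations. So \eqref{prime} holds with $D(t)=\{i\mid a\notin U_i\}$. This set is non-empty because $t(a,\dots,a)=a\notin U$.

\textbf{Step 3}. We derive a contradiction.

By \eqref{prime}, the characteristic function of $U$ is a surjection $E\lra\{0,1\}$ that carries each operation $t$ to the meet $\bigwedge_{i\in D(t)}x_i$. So these meets satisfy all identities of $\CV$ between composites of idempotent terms.

Let $t$ be a Taylor term. It cannot act on $\{0,1\}$ as a projection, so $|D(t)|\geq2$. Each $s_{ji}$ acts as a meet of some of the variables $x_1,\dots,x_n,z$. By \eqref{id1}, this meet involves neither $z$ nor any $x_l$ with $l\neq i$, so it is $x_i$. Then \eqref{id2} says that $t(\mathbf x)=z$ holds identically on $\{0,1\}$, which is false.
\end{proof}

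A semiring is \emph{left perfect} if all flat semimodules over it are projective. By Theorem \ref{covers}, it is equivalent to require that all semimodules have projective covers. The next theorem confirms Katsov's conjecture for both formulations.

\begin{thm}\label{katsov}
A semiring is left perfect if and only if it is a left perfect ring.
\end{thm}

\begin{proof}
Semimodules over a ring are modules, so it suffices to show that a left perfect semiring $S$ is a ring. Let $\CW$ be the variety of $S$-semimodules satisfying $x+x=x$. It is perfect by Proposition \ref{sub}, and $x+y$ is a Taylor term for it. Hence it has a Mal'tsev term $m$.

Each member of $\CW$ is ordered by $a\leq b\iff a+b=b$, the element $0$ is least, and all term operations are monotone. Therefore
\[a=m(0,0,a)\leq m(0,a,a)=0\]
for every element $a$, and $\CW$ is trivial.

For $s,s'\in S$, write $s\sim s'$ if $s+u=ns'$ and $s'+u'=ns$ for some $u,u'\in S$ and some integer $n\geq1$. This is a congruence on the semimodule $S$, and $s+s\sim s$ for all $s$. So the quotient lies in $\CW$, and $1\sim0$. Thus $1+u=0$ for some $u$, and $S$ is a ring.
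\end{proof}

\begin{exmp}
One can also exhibit a witness, which gives a second and direct proof of Theorem \ref{katsov}. Let $M\subseteq S^{\mathbb N}$ be the semimodule of eventually constant sequences. It is the union of a chain of finitely generated free semimodules, so it is flat. We check that it is projective only if $S$ is a ring.

Let $\pi:S^{(X)}\lra M$ have a section $\sigma$. Let $X_0$ be the finite support of $\sigma(\mathbf 1)$, where $\mathbf 1$ is the constant sequence. Choose $n$ such that $\pi(x)_n=\pi(x)_{n+1}$ for all $x\in X_0$, and let $\delta\in M$ be the characteristic sequence of $\{n\}$. Since $\delta+\delta'=\mathbf 1$ for some $\delta'\in M$, the coefficients of $\sigma(\delta)$ outside $X_0$ have additive inverses. Hence $\delta=\pi\sigma(\delta)=u+v$, where $u_n=u_{n+1}$ and $v$ has an additive inverse. From $u_n+v_{n+1}=\delta_{n+1}=0$ we see that $u_n$ has an additive inverse. So does $1=u_n+v_n$.
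\end{exmp}

\section{Perfect Taylor varieties}

In the following theorem, the perfect ring $R(\CV)$ and the small congruences $\gamma(A)$ together take the place of Bass's conditions on the radical.

\begin{thm}\label{main}
For a Taylor variety $\CV$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\CV$ is perfect.
\item[(2)] Every flat algebra in $\CV$ is projective.
\item[(3)] $\CV$ is congruence permutable, the ring $R(\CV)$ is left perfect, and $\gamma(A)$ is small for every $A\in\CV$.
\end{enumerate}
\end{thm}

Three lemmas are needed. The first two are used for the necessity of (3), and the last one for its sufficiency.

\begin{lem}\label{image}
In a congruence permutable variety, the image of a small congruence $\alpha$ under a surjective homomorphism $h:A\lra C$ is a small congruence.
\end{lem}

\begin{proof}
The relation $h(\alpha)$ is reflexive and compatible, so it is a congruence. Let a subalgebra $D$ of $C$ meet all of its classes, and let $a\in A$. There is $(a',a'')\in\alpha$ with $h(a')=h(a)$ and $h(a'')\in D$. The element $m(a,a',a'')$ is $\alpha$-related to $a$ and lies in $h^{-1}(D)$. Thus $h^{-1}(D)$ meets every $\alpha$-class, so $h^{-1}(D)=A$ and $D=C$.
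\end{proof}

A non-abelian algebra defines long linear orders in its powers, a fact familiar from the model theory of varieties, see e.g. \cite{BM}. We play such an order against the symmetry of free algebras.

\begin{lem}\label{abelian}
Let $\CV$ be perfect and congruence permutable. If $C\in\CV$ has no non-zero small congruence, then $C$ is abelian.
\end{lem}

\begin{proof}
Suppose that $t(a,\mathbf c)=t(a,\mathbf d)$ and $t(b,\mathbf c)\neq t(b,\mathbf d)$ in $C$. Let $\kappa$ be an uncountable regular cardinal, larger than $|C|$ and than the number of operation symbols. For $\alpha<\kappa$, define an element $a_\alpha$ and a tuple $\mathbf d_\alpha$ of $C^\kappa$ by
\[a_\alpha(\xi)=\begin{cases}b,&\xi\leq\alpha,\\ a,&\xi>\alpha,\end{cases}
\qquad
\mathbf d_\alpha(\xi)=\begin{cases}\mathbf c,&\xi<\alpha,\\ \mathbf d,&\xi\geq\alpha.\end{cases}\]
Identify $C$ with the constant functions. If $\alpha<\beta$, then every $\xi$ satisfies $\xi>\alpha$ or $\xi<\beta$, so
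\begin{equation}\label{order}
t(a_\alpha,\mathbf c)=t(a_\alpha,\mathbf d_\beta).
\end{equation}

Let $p:P\lra C^\kappa$ be a projective cover. View $P$ as a subalgebra of some $F(X)$, with a retraction $r$. Choose a preimage $\hat u\in P$ of each $u\in C^\kappa$. Let $X_0\subseteq X$ be a set of fewer than $\kappa$ variables such that $\hat u\in F(X_0)$ for all constant functions $u$.

Each tuple $(\hat a_\alpha,\hat{\mathbf d}_\alpha)$ involves finitely many variables. By the $\Delta$-system lemma, $\kappa$ of these finite sets have the same pairwise intersection, which we list as $\mathbf y$. Their remaining parts are pairwise disjoint, so fewer than $\kappa$ of those parts meet $X_0$. There are also fewer than $\kappa$ tuples of terms. Hence there are $\alpha<\beta$ and a tuple of terms $\mathbf w$ with
\[(\hat a_\alpha,\hat{\mathbf d}_\alpha)=\mathbf w(\mathbf y,\mathbf z),\qquad
(\hat a_\beta,\hat{\mathbf d}_\beta)=\mathbf w(\mathbf y,\mathbf z'),\]
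where the variables in $\mathbf y,\mathbf z,\mathbf z'$ are all distinct, and those in $\mathbf z,\mathbf z'$ lie outside $X_0$.

Let $\tau$ be the automorphism of $F(X)$ that interchanges $\mathbf z$ and $\mathbf z'$ and fixes the other variables. Define a homomorphism
\[h:P\lra C,\qquad h(u)=(pr\tau(u))(\alpha).\]
It is surjective, because $r\tau$ fixes the chosen preimages of the constant functions. By \eqref{order}, the pair $\big(t(\hat a_\alpha,\hat{\mathbf c}),t(\hat a_\alpha,\hat{\mathbf d}_\beta)\big)$ belongs to $\ker p$. Its image under $h$ is
\[\big(t(a_\beta(\alpha),\mathbf c),\ t(a_\beta(\alpha),\mathbf d_\alpha(\alpha))\big)=\big(t(b,\mathbf c),\ t(b,\mathbf d)\big).\]
So $h(\ker p)$ is non-zero. It is a small congruence by Lemma \ref{image}, contrary to the hypothesis.
\end{proof}

The next lemma replaces the lifting of idempotents modulo the radical.

\begin{lem}\label{lift}
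Let $\CV$ be congruence permutable, and let $\CW$ be a subvariety such that $\theta(A)=\theta_\CW(A)$ is small for all $A\in\CV$. Write $\ov A=A/\theta(A)$, and $\ov f$ for the map induced by a homomorphism $f$.

Let $i:P_0\lra Q$ be a homomorphism between finitely generated projective algebras. Let $\eps$ be an endomorphism of $Q$ such that $\eps i=i$ and $\ov\eps$ is idempotent. Then, in the category of algebras under $P_0$, there is a retract $L$ of $Q$ such that $\ov L$ is isomorphic under $\ov{P_0}$ to the image of $\ov\eps$.
\end{lem}

\begin{proof}
Let $L$ be the colimit of $Q\xrightarrow{\eps}Q\xrightarrow{\eps}\cdots$, with structure maps $\lambda_n:Q\lra L$ $(n\geq0)$. It is flat. The map $i'=\lambda_ni$ does not depend on $n$, and makes $L$ an algebra under $P_0$.

Since $A\mapsto\ov A$ preserves colimits, $\ov L$ can be identified with the image of $\ov\eps$ in such a way that $\ov{\lambda_0}$ is $\ov\eps$. In particular, $\lambda_0(Q)$ meets every $\theta(L)$-class, so $\lambda_0$ is surjective. Let $K=\ker\lambda_0$.

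\textbf{Step 1}. $L$ is finitely presented.

The congruence $(K\vee\theta(Q))/\theta(Q)$ is $\ker\ov\eps$. It is generated by the pairs $(x,\ov\eps(x))$, where $x$ runs over a finite generating set of $\ov Q$. So there is a finitely generated congruence $K_0\subseteq K$ with $K_0\vee\theta(Q)=K\vee\theta(Q)$. A finitely generated projective algebra is finitely presented, hence so is $B=Q/K_0$. The kernel $N=K/K_0$ of $B\lra L$ is contained in $\theta(B)$. We show that $N$ is the diagonal.

Let $(a,b)\in N$. Since $L$ is flat, the map $B/\Cg(a,b)\lra L$ factors through a free algebra, so it lifts to $B$. This gives an endomorphism $e$ of $B$ over $L$ with $e(a)=e(b)$. Denote this common value by $c$.

Regard $N$ as a subalgebra of $B^2$. The map $x\mapsto(e(x),x)$ is a homomorphism $B\lra N$, and $(a,b)\in\theta(B)$. Hence $(c,a)$ and $(c,b)$ are congruent modulo $\theta(N)$. Consequently, modulo $\theta(N)$,
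\[(a,b)=m\big((a,a),(c,a),(c,b)\big)\equiv m\big((a,a),(c,a),(c,a)\big)=(a,a).\]
Thus the diagonal is a subalgebra of $N$ that meets every $\theta(N)$-class. Since $\theta(N)$ is small, $N$ is the diagonal, and $L\cong B$.

\textbf{Step 2}. $L$ is a retract of $Q$ under $P_0$.

By Step 1, there are $n$ and $\sigma:L\lra Q$ with $\lambda_n\sigma=\id$. Then $\lambda_n\sigma i'=\lambda_ni$. As $P_0$ is finitely generated, $\eps^k\sigma i'=\eps^ki=i$ for some $k$. So $\eps^k\sigma$ is a section of $\lambda_{n+k}$ under $P_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (1) and (2) are equivalent by Theorem \ref{covers}. Below, $R=R(\CV)$.

$(1)\Rightarrow(3)$ The variety is congruence permutable by Theorem \ref{maltsev}. The rest takes three steps.

\textbf{Step 1}. $\gamma(A)$ is small if $A$ is finitely generated.

Suppose that a proper subalgebra $B$ meets every $\gamma(A)$-class. Since $A$ is finitely generated, we may take $B$ maximal. By Zorn's lemma, there is a maximal congruence $\psi$ such that $B$ is a union of $\psi$-classes.

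For a congruence $\alpha\supsetneq\psi$, the union of the $\alpha$-classes that meet $B$ is a subalgebra strictly larger than $B$, so it is $A$. Hence $\alpha/\psi$ is not small. By Lemma \ref{abelian}, $A/\psi$ is abelian, that is, $\gamma(A)\subseteq\psi$. Then $B$ is a union of $\gamma(A)$-classes and meets all of them. So $B=A$, a contradiction.

\textbf{Step 2}. $\gamma(A)$ is small for every $A$.

If $h:F\lra A$ is surjective, then $\gamma(A)=h(\gamma(F))$. So by Lemma \ref{image} it suffices to treat a free algebra $F=F(X)$. We adapt the argument by which Bass \cite{Bass} shows that $JP\neq P$ for a non-zero projective module $P$.

Let $P\lra F/\gamma(F)$ be a projective cover. There are homomorphisms $f:F\lra P$ and $g:P\lra F$ over $F/\gamma(F)$. By Lemma \ref{rigid} we may assume that $fg=\id$. Then $\eps=gf$ is idempotent, and $(\eps(u),u)\in\gamma(F)$ for all $u\in F$.

Let $x\in X$. Choose a finite $X_0\subseteq X$ with $x\in X_0$ and $\eps(x)\in F(X_0)$, and a retraction $r:F\lra F(X_0)$. The restriction $\eta$ of $r\eps$ to $F(X_0)$ induces the identity on $F(X_0)/\gamma(F(X_0))$. By Step 1 and Lemma \ref{rigid}, $\eta$ is an automorphism. Since $\eta(\eps(x))=\eta(x)$, we obtain $\eps(x)=x$. Thus $\eps=\id$, the map $f$ is an isomorphism, and $\gamma(F)$ is small.

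\textbf{Step 3}. $R$ is left perfect.

We work in $\CA$, which is perfect by Proposition \ref{sub}. Let $Z$ be its free algebra on one generator $z$. The assignment $z\mapsto(z,0)$, $x_i\mapsto(z,\mathbf e_i)$, where $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis, defines a homomorphism
\[F_\CA(z,x_1,\dots,x_n)\lra Z\times(R^n)^\flat.\]
It sends a term $t$ to the pair consisting of $t(z,\dots,z)$ and the coefficients of $x_1,\dots,x_n$ in $t$. By Proposition \ref{affine}(1), with $o=z$, it is bijective.

Let $M$ be a flat $R$-module. It is a directed colimit of modules $R^n$, so $Z\times M^\flat$ is flat in $\CA$, hence projective in $\CA$. Take a surjection $\pi:N\lra M$ from a free module, and a section $\sigma$ of $\id\times\pi:Z\times N^\flat\lra Z\times M^\flat$. Let $\sigma_2$ be the second component of $\sigma$. By Proposition \ref{affine}(1), the map
\[u\mapsto\sigma_2(z,u)-\sigma_2(z,0)\]
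is linear, and it is a section of $\pi$. So $M$ is projective, and $R$ is left perfect by Bass's theorem.

$(3)\Rightarrow(1)$ Let $J$ be the Jacobson radical of $R$. The ring $S=R/J$ is semisimple. Let $\CW\subseteq\CA$ be the variety generated by the algebras $M^\flat$ with $JM=0$. We use the notation of Lemma \ref{lift} for this $\CW$.

\textbf{Step 1}. $\theta(A)$ is small for every $A\in\CV$.

Since $\gamma(A)$ is small, we may assume that $A$ is abelian. Let $B$ be a proper non-empty subalgebra and $o\in B$. Then $B$ is a submodule of $A_o$ that contains every $t(o,\dots,o)$. The module $M=A_o/B$ is non-zero, so $M/JM\neq0$ by Bass's theorem. The quotient map $A\lra(M/JM)^\flat$ is a homomorphism onto a member of $\CW$, and it sends $B$ to $0$. Hence $B$ does not meet every $\theta(A)$-class.

\textbf{Step 2}. There is a unary term $o(x)$ such that $\{o(w)\}$ is a subalgebra whenever $w\in W\in\CW$.

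Let $I\subseteq S$ consist of the classes of $t_1-1$, where $t$ runs over the unary terms and $t_1$ is the coefficient of $t$. The terms $m(t(x),x,t'(x))$ and $r(t(x),x)$, for $r\in R$, show that $I$ is a left ideal. So $I=Sf$ for an idempotent $f$. As $-f\in I$, some unary term $o(x)$ has coefficient $1-f$ modulo $J$.

For each unary term $t$ we have $(t_1-1)(1-f)=0$ in $S$. Therefore the identity $t(o(x))=o(x)$ holds in the generators of $\CW$, hence in $\CW$. This proves the claim.

The identities $r(x,z)=z$ $(r\in J)$ also hold in $\CW$. So, by Proposition \ref{affine}(2), the algebras of $\CW$ under the one-element algebra are exactly the $S$-modules. By the claim, every non-empty member of $\CW$ arises from such a module.

\textbf{Step 3}. Every algebra $A\in\CV$ has a projective cover.

Apply Lemma \ref{lift} to $F(\emptyset)\lra F(x)$ and the endomorphism $x\mapsto o(x)$. We obtain a finitely generated projective algebra $P_0$ such that $\ov{P_0}$ has exactly one element.

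Let $Q$ be the coproduct $P_0\sqcup F(x)$. Then $\ov Q$, as an algebra under $\ov{P_0}$, is the free $S$-module on $x$. For an idempotent $e\in S$, let $\eps$ be an endomorphism of $Q$ that fixes $P_0$ and sends $x$ to a preimage of $ex$. Lemma \ref{lift} gives a retract $P_e$ of $Q$ under $P_0$ with $\ov{P_e}\cong Se$.

The empty algebra, if it exists, is free, so let $A$ be non-empty. By Step 2 and the semisimplicity of $S$,
\[\ov A\cong\Big(\bigoplus_{y\in Y}Se_y\Big)^\flat\]
for some family of idempotents $e_y$. Let $P$ be the coproduct of the $P_{e_y}$ in the category of algebras under $P_0$. It is a retract of $P_0\sqcup F(Y)$, hence projective, and $\ov P\cong\ov A$.

Lift $P\lra\ov P\cong\ov A$ to a homomorphism $p:P\lra A$. Its image meets every $\theta(A)$-class, and its kernel is contained in $\theta(P)$. By Step 1, $p$ is a projective cover.
\end{proof}

\begin{rem}
(1) The Taylor term cannot be omitted from Theorem \ref{main}: the variety of sets is perfect, but it is not congruence permutable.

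(2) For modules, it suffices to test condition (2) on countably generated flat modules \cite{Bass}. This fails for Taylor varieties. Every non-trivial countable Boolean algebra is projective \cite{Halmos}, but Boolean algebras do not form a perfect variety, by the next corollary. So the uncountable algebras in Lemma \ref{abelian} cannot be avoided.
\end{rem}

\begin{cor}
Every non-trivial perfect Taylor variety contains a non-trivial abelian algebra. In particular, no non-trivial congruence distributive variety is perfect.
\end{cor}

\begin{proof}
Otherwise $\gamma(F(x,y))$ has a single class. As it is small, $x$ generates $F(x,y)$, and the variety is trivial. In a congruence distributive variety, all abelian algebras are trivial \cite{FM}.
\end{proof}

It remains to relate (P3) to nilpotence. We use two more facts about an algebra $A$ in a congruence permutable variety. First, surjective homomorphisms preserve commutators of congruences \cite[Chapter 4]{FM}. Second, let $C$ be the quotient of $A$ by its center. Then $A$ can be represented on a set $M\times C$, with $M$ an $R(\CV)$-module, so that each term acts by
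\begin{equation}\label{central}
t\big((u_1,c_1),\dots,(u_n,c_n)\big)=\Big(\sum_it_iu_i+T_t(\mathbf c),\ t(\mathbf c)\Big)
\end{equation}
for some map $T_t:C^n\lra M$ \cite[Chapter 7]{FM}.

\begin{prop}\label{nil}
Let $\CV$ be congruence permutable.
\begin{enumerate}
\item[(1)] If $A\in\CV$ is nilpotent, then $\gamma(A)$ is small.
\item[(2)] If $\CV$ satisfies {\rm(P3)}, then $[\alpha,1]\neq\alpha$ for every non-zero congruence $\alpha$ on a member of $\CV$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let a subalgebra $B$ meet every $\gamma(A)$-class, and represent $A$ as in \eqref{central}. By induction on the nilpotency class, $B$ maps onto $C$. Translating each fiber $M\times\{c\}$ changes only the maps $T_t$, so we may assume that $(0,c)\in B$ for all $c$. The Mal'tsev identities and the idempotence of $r\in R(\CV)$ give
\[m\big((u,c),(0,c),(u',c')\big)=(u+u',c'),\qquad r\big((u,c),(0,c)\big)=(ru,c).\]
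Hence $B=M_0\times C$ for a submodule $M_0$, which contains all values $T_t(\mathbf c)$. So the projection $A\lra(M/M_0)^\flat$ is a homomorphism onto an abelian algebra, and it sends $B$ to $0$. Since $B$ meets every $\gamma(A)$-class, $M_0=M$.

(2) Suppose that $[\alpha,1]=\alpha$ on $A$. Regard $\alpha$ as a subalgebra of $A^2$, and let $\eta_1,\eta_2$ be the kernels of its projections. The second projection maps both $\eta_1$ and $[\eta_1,1]$ onto $\alpha$, so $[\eta_1,1]\vee\eta_2=\eta_1\vee\eta_2$. Since $[\eta_1,1]\leq\eta_1$ and $\eta_1\wedge\eta_2=0$, modularity gives $\eta_1=[\eta_1,1]\leq[1,1]$. Thus $\eta_1$ is small. The diagonal meets every $\eta_1$-class, so $\alpha=0$.
\end{proof}

\begin{cor}
A finite algebra with a Taylor term generates a perfect variety if and only if it has a Mal'tsev term and is nilpotent.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{main} and Proposition \ref{nil}(2), by which the lower central series descends strictly until it reaches $0$. Conversely, the nilpotent algebras of class at most $c$ in a congruence permutable variety form a subvariety \cite{FM}, so Proposition \ref{nil}(1) gives (P3). The ring of a locally finite variety is finite, hence left perfect.
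\end{proof}

\begin{cor}\label{groups}
A variety of groups is perfect if and only if it is nilpotent and of finite exponent.
\end{cor}

\begin{proof}
The ring $R(\CV)$ is $\mathbb Z/n\mathbb Z$ if $\CV$ has finite exponent $n$, and is $\mathbb Z$ otherwise. So it is left perfect exactly when the exponent is finite. In view of Proposition \ref{nil}(1), it remains to show that (P3) fails if $\CV$ is not nilpotent.

Let $G$ be the colimit of the relatively free groups $F(x_n,y_1,y_2,\dots)$ $(n\geq0)$ under the maps that fix the $y_i$ and send $x_{n-1}$ to $[x_n,y_n]$. The image of $x_0$ in the $n$-th group is $[x_n,y_n,\dots,y_1]\neq1$, so $x_0\neq1$ in $G$. Every $x_n$ is a commutator in $G$, so the subgroup $B$ generated by the $y_i$ maps onto $G/[G,G]$. But the endomorphism of $G$ that fixes the $y_i$ and kills the $x_n$ shows that $x_0\notin B$.
\end{proof}

\begin{exmp}
(1) A variety of Lie algebras, or of associative algebras without unit, over a field is perfect if and only if it is nilpotent. Here $R(\CV)$ is the field or the zero ring, and the proof of Corollary \ref{groups} applies with products in place of commutators.

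(2) A variety of monoids need not have a Taylor term, but the perfect ones can still be determined. The variety of semilattice monoids is a Taylor variety that is not congruence permutable. So, by Proposition \ref{sub} and Theorem \ref{maltsev}, a perfect variety of monoids does not contain it. Such a variety therefore satisfies an identity in which some variable occurs on one side only, and hence an identity $x^n=1$ with $n\geq1$. By Corollary \ref{groups}, the perfect varieties of monoids are exactly the varieties of nilpotent groups of finite exponent.
\end{exmp}

\end{document}
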